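\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Ascr{\mathscr{A}}
\newcommand\Bscr{\mathscr{B}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\Lscr{\mathscr{L}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\B{\mathbb{B}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\dibar{\overline\partial}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\Id{\mathrm{Id}}
\newcommand\supp{\operatorname{supp}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

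\title[The Oka principle on weakly pseudoconvex domains]
{The Oka principle up to the boundary\\ on weakly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the parametric Oka principle up to the boundary on every relatively compact pseudoconvex domain $\Omega$ with Lipschitz boundary in a Stein manifold. Suppose that a fibre bundle with an Oka fibre is smooth over $\overline\Omega$ and holomorphic over $\Omega$. Then its sections which are holomorphic on $\Omega$ and of class $\Cscr^k$, H\"older--Zygmund, or $\Cscr^\infty$ on $\overline\Omega$ form a space of the same weak homotopy type as the space of continuous sections. The analogous result holds for liftings through Oka maps, and for Gromov's elliptic submersions. We also show that the section spaces of finite regularity are complex Banach manifolds, and we classify principal bundles. Smoothness of the bundle cannot be dropped: on a certain smoothly bounded pseudoconvex domain in $\C^2$, the Oka principle fails for line bundles in each of these classes of finite regularity.
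\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A complex manifold $Y$ is called \emph{Oka} if holomorphic maps to $Y$ from neighbourhoods of compact convex sets in Euclidean spaces are uniform limits of entire maps. The main theorem of Oka theory, which grew out of the work of Grauert \cite{Grauert1958} and Gromov \cite{Gromov1989} and is due in this form to Forstneri\v c \cite[Theorem 5.4.4]{ForstnericBook}, concerns a holomorphic fibre bundle with an Oka fibre over a Stein manifold. It says that continuous sections can be deformed to holomorphic ones, with parameters and with approximation.

When the base is a relatively compact domain $\Omega$, one wants the holomorphic section to be regular up to the boundary. For \emph{strongly} pseudoconvex domains this was achieved by Leiterer \cite{Leiterer1976} and Heunemann \cite{Heunemann1986} in the setting of Grauert's theorem, by Drinovec Drnov\v sek and Forstneri\v c \cite{DF2008} for Oka fibres in the classes $\Cscr^k$, and by Forstneri\v c \cite{Forstneric2026} in the H\"older--Zygmund classes. See Teleman \cite{Teleman2026} for an application. The method of \cite{DF2008,Forstneric2026} rests on convex bumps at the boundary, on Mergelyan approximation, and on H\"older or uniform estimates for the $\dibar$-equation. Each of these fails on some smoothly bounded weakly pseudoconvex domain, by the examples of Kohn and Nirenberg \cite{KN1973}, Diederich and Forn\ae ss \cite{DiederichFornaess1977}, and Sibony \cite{Sibony1980}. We show that the Oka principle survives nevertheless.

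Throughout the paper, $\Omega$ is a relatively compact pseudoconvex domain with Lipschitz boundary in a Stein manifold $X$. By a \emph{regularity class} $\Bscr$ we mean one of
\[
	\Cscr^k\ \ (k\in\Z_+),\qquad \Lambda^r,\ \lambda^r\ \ (r>0),\qquad \Cscr^\infty.
\]
Here $\Lambda^r$ is the H\"older--Zygmund class and $\lambda^r$ is the closure of $\Cscr^\infty$ in it. A map or a bundle is of class $\Bscr_\Oscr$ if it is of class $\Bscr$ over $\overline\Omega$ and holomorphic over $\Omega$. We write $\Ascr^\infty=\Cscr^\infty_\Oscr$. The space of continuous sections of $Z\to\overline\Omega$ is denoted by $\Gamma(\overline\Omega,Z)$. The space of sections of class $\Bscr_\Oscr$, with the topology of $\Bscr$, is denoted by $\Gamma^\Bscr_\Oscr(\overline\Omega,Z)$.

\begin{theorem}[Oka principle up to the boundary]\label{th:main}
Let $\Omega$ be a relatively compact pseudoconvex domain with Lipschitz boundary in a Stein manifold, and let $h:Z\to\overline\Omega$ be a fibre bundle of class $\Ascr^\infty$ whose fibre is an Oka manifold.
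\begin{enumerate}[\rm (i)]
\item Every continuous section $f_0$ of $h$ is homotopic to a section of class $\Ascr^\infty$. If $f_0$ is holomorphic near a compact $\Oscr(\Omega)$-convex set $K\subset\Omega$, the homotopy can be chosen to consist of sections which are holomorphic near $K$ and arbitrarily close to $f_0$ on $K$.
\item For every regularity class $\Bscr$, the inclusion
$\Gamma^\Bscr_\Oscr(\overline\Omega,Z)\hookrightarrow\Gamma(\overline\Omega,Z)$
is a weak homotopy equivalence.
\end{enumerate}
\end{theorem}

The bundle need not extend past the boundary, and $\overline\Omega$ need not have a basis of Stein neighbourhoods. In particular, the theorem applies to the worm domains of \cite{DiederichFornaess1977}. There is no loss of regularity in (ii), although the $\dibar$-equation on $\Omega$ need not have uniform or H\"older estimates.

The proof is not restricted to fibre bundles. In the next result, $\pi$ may be any Oka map or any elliptic submersion in the sense of Gromov; see Definition \ref{def:Oka}.

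\begin{theorem}[Oka principle for liftings]\label{th:lift}
Let $\pi:Y\to Y'$ be a holomorphic submersion with the Oka property, let $\Bscr$ be a regularity class, and let $\Phi:\overline\Omega\to Y'$ be a map of class $\Bscr_\Oscr$. The inclusion of the space of liftings $\overline\Omega\to Y$ of $\Phi$ of class $\Bscr_\Oscr$ in the space of continuous liftings is a weak homotopy equivalence. If $\Bscr=\Cscr^\infty$, approximation holds as in Theorem \ref{th:main} {\rm (i)}.
\end{theorem}

Both theorems are proved in Sect.\ \ref{sec:proof}, where a parametric version with approximation is given in Theorem \ref{th:germ}. In \cite{DF2008,Forstneric2026} the transition maps of the bundle have only the regularity which is required of the sections, so those results are not contained in ours. We show in Sect.\ \ref{sec:example} that in this form they do not extend to weakly pseudoconvex domains.

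\begin{theorem}\label{th:example}
There is a bounded pseudoconvex domain $\Omega\subset\C^2$ with $\Cscr^\infty$ boundary and contractible closure which carries, for every $r>0$,
\begin{enumerate}[\rm (i)]
\item a fibre bundle of class $\lambda^r_\Oscr$ with fibre $\C$ which has no section of class $\Lambda^r_\Oscr$, and
\item a line bundle of class $\lambda^r_\Oscr$ which has no trivialisation of class $\Lambda^r_\Oscr$.
\end{enumerate}
The same holds for every $k\in\Z_+$ with $\Cscr^k$ in place of both $\lambda^r$ and $\Lambda^r$.
\end{theorem}

The following three applications are proved in Sect.\ \ref{sec:appl}. For $Y=\C$ and a smooth boundary, the first one is due to Catlin \cite{Catlin1980}.

\begin{corollary}\label{cor:Runge}
Every holomorphic map from $\Omega$ to an Oka manifold $Y$ is a limit, uniformly on compacts in $\Omega$, of maps $\overline\Omega\to Y$ of class $\Ascr^\infty$.
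\end{corollary}

The second one was known on strongly pseudoconvex domains \cite{Forstneric2007,Forstneric2026}.

\begin{theorem}\label{th:Banach}
Let $Y$ be any complex manifold and let $\Bscr\ne\Cscr^\infty$ be a regularity class. The maps $\overline\Omega\to Y$ of class $\Bscr_\Oscr$ form a complex Banach manifold whose tangent space at $f$ is $\Gamma^\Bscr_\Oscr(\overline\Omega,f^*TY)$. The analogous result holds for sections of fibre bundles of class $\Ascr^\infty$.
\end{theorem}

\begin{theorem}\label{th:principal}
Let $G$ be a complex Lie group. Every topological principal $G$-bundle on $\overline\Omega$ is isomorphic to one of class $\Ascr^\infty$. Every topological isomorphism between principal $G$-bundles of class $\Ascr^\infty$ is homotopic to an isomorphism of class $\Ascr^\infty$.
\end{theorem}

Some special cases with smooth boundary are classical or close to classical. The Oka--Grauert principle in the class $\Ascr^\infty$ was studied by Sebbar \cite{Sebbar1989}, and we claim no novelty for vector bundles on smoothly bounded domains. Hakim and Sibony \cite{HakimSibony1980} and Catlin \cite{Catlin1980} showed that $\overline\Omega$ is then the spectrum of $\Ascr^\infty(\overline\Omega)$. Together with the lemma of Arens and Calder\'on \cite{ArensCalderon1955}, this yields the existence statement in Theorem \ref{th:main} (i) for bundles which extend holomorphically past a smooth boundary. To our knowledge, Theorems \ref{th:main}--\ref{th:example} are new in the stated generality even for smooth boundaries.

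Three devices replace the missing tools. First, we attach no bumps to $b\Omega$. We map $\overline\Omega$ to $\C^N$ by functions of class $\Ascr^\infty$ and sweep out the image by convex sets, allowing the resulting pieces to meet $b\Omega$ in an arbitrary way. Second, we glue sprays of sections as in \cite{DF2008}, but we use Oka's idea of adding a variable to move the nonlinear splitting problem to a rectangle in $\C$. The point of $\overline\Omega$ becomes a parameter, so smoothness up to the boundary is automatic. Third, we never solve an equation in a class of finite regularity. Following Poletsky \cite{Poletsky2013}, we find a good neighbourhood of the graph of a rough section in the total space. We apply the smooth Oka principle \emph{on this neighbourhood} to the tautological section, and then evaluate the result along the rough section.

The linear input is a weighted estimate in the spirit of Kohn \cite{Kohn1973}. We need it on sublevel sets in total spaces of bundles over Lipschitz domains, so we include a proof in Sect.\ \ref{sec:dibar}.

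\section{Preliminaries}\label{sec:prelim}

\subsection{Bordered manifolds}
Consider a domain
\begin{equation}\label{eq:G}
	G=\{z\in\C^n:\Im z_n>g(z_1,\ldots,z_{n-1},\Re z_n)\},
\end{equation}
where $g$ is a Lipschitz function on $\R^{2n-1}$. There is an open convex cone $\Sigma\subset\C^n$ with vertex $0$ such that $\overline G+\Sigma\subset G$. By Stein \cite[Chap.\ VI]{Stein1970}, there is a linear extension operator which is bounded from the Sobolev space $H^m(G)$ to $H^m(\C^n)$ for all $m\in\Z_+$.

A function on a relatively open set $U\subset\overline G$ is \emph{smooth} if it is smooth on $U\cap G$ and all its derivatives extend continuously to $U$. It is then locally the restriction of a smooth function on $\C^n$. It is \emph{of class $\Ascr^\infty$} if in addition it is holomorphic on $U\cap G$.

A \emph{bordered manifold} $M$ is a second countable Hausdorff space with an atlas of charts onto sets $\overline G\cap\B$, where $G$ is as in \eqref{eq:G}, $\B$ is a ball, and $G\cap\B$ is pseudoconvex. The transition maps are required to be of class $\Ascr^\infty$ and to preserve the interior parts, whose union is the complex manifold $\mathring M$. Examples are $\overline\Omega$ and products of bordered manifolds with complex manifolds. Open sets and neighbourhoods are taken in $M$, so they may contain boundary points. A continuous function is plurisubharmonic if it is so in $\mathring M$. A smooth function is strongly plurisubharmonic if its Levi form is positive definite at all points, including boundary points.

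Spaces of maps of class $\Ascr^\infty$ carry the topology of $\Cscr^\infty$ convergence on compacts. A \emph{family of class $\Ascr^\infty$} on an open set $U$ is a continuous map from a parameter space to such a space of maps on $U$.

\subsection{Oka fibrations}
A map $h:Z\to M$ of bordered manifolds is a \emph{submersion} if $Z$ is covered by open sets on which there is an $\Ascr^\infty$ isomorphism $(h,y)$ onto a product of an open set in $M$ and an open set in $\C^d$. We call $y$ fibre coordinates, and we denote the vertical tangent bundle by $VT=\ker dh$. Applying Tietze's theorem in one set of fibre coordinates at a time gives the following fact.
\begin{itemize}
\item[(E)] Given a continuous map from a metric space to $M$, every continuous lifting to $Z$ over a compact subset extends to a lifting over a neighbourhood of this subset.
\end{itemize}

\begin{definition}\label{def:Oka}
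A holomorphic submersion $\pi:Y\to Y'$ of complex manifolds has the \emph{Oka property} if the following holds. Let $S$ be a Stein manifold, $K\subset S$ a compact $\Oscr(S)$-convex set, $(P,Q)$ a pair of finite polyhedra, and $F_p:S\to Y$ $(p\in P)$ a continuous family of continuous liftings of a holomorphic map $S\to Y'$. Assume that $F_p$ is holomorphic on a fixed neighbourhood of $K$ for all $p$, and on $S$ for $p\in Q$. Then there is a homotopy of liftings $F^s_p$ $(s\in[0,1])$, fixed on $Q$, such that $F^0_p=F_p$, the maps $F^1_p$ are holomorphic on $S$, and all $F^s_p$ are holomorphic in the interior of $K$ and as close as desired to $F_p$ on $K$.
\end{definition}

This property holds for the map from an Oka manifold to a point and for holomorphic fibre bundles with Oka fibres \cite[Theorem 5.4.4]{ForstnericBook}. It holds for elliptic submersions by \cite{Gromov1989} and \cite[Theorem 6.2.2]{ForstnericBook}, and it is part of the definition of an Oka map \cite[Sect.\ 7.4]{ForstnericBook}. It passes to restrictions over open subsets of $Y'$.

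A submersion $h:Z\to M$ of bordered manifolds is an \emph{Oka fibration} if $M$ is covered by charts $U$ over which $Z$ is $\Ascr^\infty$ isomorphic to a pullback $\Phi^*Y$. Here $\pi:Y\to Y'$ has the Oka property, $Y'$ is an open set in some $\C^{d'}$, and $\Phi:U\to Y'$ is of class $\Ascr^\infty$. We call such charts \emph{good}. The bundles in Theorem \ref{th:main} are Oka fibrations with $d'=0$. The pullback of an Oka fibration by a map of class $\Ascr^\infty$ is an Oka fibration.

\subsection{Admissible sets}
A compact set $L\subset M$ is \emph{admissible} if some open neighbourhood of $L$ carries a smooth strongly plurisubharmonic function $\phi$ and a locally Lipschitz plurisubharmonic function $\rho$ such that
\[
	L=\{\rho\le0\},\qquad \{\rho\le c\}\ \text{is compact for some}\ c>0.
\]
The sets $\{\rho<\epsilon\}$ then form a basis of neighbourhoods of $L$.

The manifold $\overline\Omega$ is admissible in itself, with $\rho=-1$. If $L$ is admissible and $\varrho$ is a locally Lipschitz plurisubharmonic function near $L$, then $L\cap\{\varrho\le0\}$ is admissible. The product of $L$ with a compact convex set in $\C^N$ is admissible. So is its product with the unit sphere of $\R^N\subset\C^N$, which is the zero set of $\max\{|\Im\zeta|,|\sum\zeta_j^2-1|\}$.

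\subsection{Regularity classes}\label{ss:classes}
We refer to \cite[Sect.\ 2]{Forstneric2026} for H\"older--Zygmund spaces and for manifold-valued maps of these classes. Apart from Sect.\ \ref{sec:example}, we only use that $\Bscr$ is an algebra with $\Cscr^\infty\subset\Bscr\subset\Cscr^0$, and that the superposition $(F,u)\mapsto F\circ u$ is continuous as a map $\Cscr^\infty\times\Bscr\to\Bscr$.

\section{The $\dibar$-equation near an admissible set}\label{sec:dibar}

Let $L\subset M$ be admissible and $n=\dim M$. Let $V$ be an open neighbourhood of $L$ which carries a smooth strongly plurisubharmonic function $\phi$ and a vector bundle $E$ of class $\Ascr^\infty$. After shrinking $V$ and making an affine change of $\rho$, we may assume that $\rho$ is defined on $V$, that $\rho<0$ on $L$, and that $\{\rho\le1\}$ is compact. Put $V_c=\{\rho<c\}$. Fix metrics and connections, and for $t\ge1$ and $O\subset V_1$ set
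\[
	\|f\|_{m,t,O}^2=\sum_{k=0}^m t^{-6k}\int_O|\nabla^kf|^2e^{-t\phi}.
\]
In a chart we may use Euclidean derivatives instead, at the cost of constants independent of $t$ and $O$.

\begin{proposition}\label{prop:dibar}
There is a number $t_0$ with the following property. For every $t\ge t_0$ there is a linear operator $T_t$, from $\dibar$-closed $E$-valued $(0,1)$-forms of class $L^2(V_1)$ to $L^2(V_0,E)$, such that $\dibar T_tf=f$ and
\[
	\|T_tf\|_{m,t,V_0}\le C_m\|f\|_{m,t,V_1},\qquad m\in\Z_+,
\]
with $C_m$ independent of $t$ and $f$. In particular, $T_t$ maps smooth closed forms on $V$ continuously to smooth sections on $V_0$.
\end{proposition}

\begin{proof}
We solve the equation in charts with a small constant, patch the solutions, and iterate with increasing weights. The local step uses a reproducing formula with kernels supported in a cone, in the manner of Rychkov \cite{Rychkov1999}. Put $\tau=t^{-3}$.

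\smallskip\noindent\emph{1. A reproducing formula.}
Fix a chart with domain $G$ and cone $\Sigma$. Choose a smooth function $\mu$ of integral $1$ with compact support in $\Sigma\cap\{|y|<1\}$. The Lagrange coefficients
\[
	a_{j,i}=\prod_{0\le l\le j,\ l\ne i}(1-2^{l-i})^{-1},\qquad 0\le i\le j,
\]
satisfy $\sum_ia_{j,i}\,p(2^{-i})=p(0)$ for polynomials $p$ of degree at most $j$. Since $\prod_{l\ge1}(1-2^{-l})^{-1}<4$, we have $|a_{j,i}|\le16\cdot2^{-(j-i)^2/2}$. Set $S_{-1}=0$, and for $j\ge0$ set
\begin{gather*}
	S_jg(z)=\sum_{i=0}^ja_{j,i}\int g(z+2^{-i}\tau y)\,\mu(y)\,dy,\qquad \Delta_j=S_j-S_{j-1},\\
	\Psi_j=3(S_j+S_{j-1})-2(S_j^2+S_jS_{j-1}+S_{j-1}^2).
\end{gather*}
These convolution operators commute with each other and with $\dibar$. Their values at $z$ depend only on a compact subset of $z+\Sigma$ lying within distance $2\tau$ of $z$. Furthermore,
\begin{equation}\label{eq:telescope}
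	\sum_{j=0}^J\Psi_j\Delta_j=3S_J^2-2S_J^3.
\end{equation}

Denote Fourier multipliers by hats and put $r_j=2^{-j}\tau|\xi|$. The rapid decay of $\hat\mu$ gives $|\wh S_j|\le C_k(1+r_j)^{-k}$ for every $k$. Taylor's formula for $\hat\mu$ at $0$ gives, for $j\ge k-1$,
\[
	|\wh S_j-1|\le C_k\sum_i|a_{j,i}|(2^{j-i}r_j)^k\le C'_k\,r_j^k .
\]
In particular, the operators \eqref{eq:telescope} converge strongly to the identity on $L^2$. The polynomials defining $\Delta_j$ and $\Psi_j$ vanish at $(0,0)$ and at $(1,1)$. Hence $|\wh\Delta_j|+|\wh\Psi_j|$ is $O((1+r_j)^{-k})$ for all $j$, and it is $O(r_j^k)$ for $j\ge k$. Take $k=m+1$ and sum over the dyadic numbers $r_j$. This gives
\begin{equation}\label{eq:multipliers}
	\sum_j4^{jm}|\wh\Delta_j|^2\le C(1+\tau|\xi|)^{2m},\qquad
	\sum_j4^{-jm}|\wh\Psi_j|^2\le C(1+\tau|\xi|)^{-2m}.
\end{equation}

\smallskip\noindent\emph{2. Local solutions.}
Choose concentric balls $\B_1\Subset\B_2\Subset\B_3$ such that $\overline G\cap\overline\B_3$ lies in the chart and in $V$, and $E$ is trivial near this set. Put
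\[
	O_1=G\cap\B_1\cap V_{1/(t+1)},\quad O_2=G\cap\B_2\cap V_{1/(t+1/2)},\quad O_3=G\cap\B_3\cap V_{1/t}.
\]
The levels of $\rho$ differ by at least a constant times $t^{-2}$, and $\rho$ is Lipschitz. Hence, for $t\ge t_0$, every point of $G$ within distance $10n\tau$ of $O_i$ belongs to $O_{i+1}$. We claim that
\begin{equation}\label{eq:LP}
\begin{split}
	\sum_j4^{jm}\|\Delta_jg\|^2_{0,t,O_2}&\le C_m\|g\|^2_{m,t,O_3},\\
	\Big\|\sum_j\Psi_ju_j\Big\|^2_{m,t,O_1}&\le C_m\sum_j4^{jm}\|u_j\|^2_{0,t,O_2}.
\end{split}
\end{equation}
On $\C^n$ and without the weight $e^{-t\phi}$, these estimates follow from \eqref{eq:multipliers} by Plancherel's theorem and the Cauchy--Schwarz inequality.

To reduce to this case, take a smooth partition of unity $\theta_\nu(z)=\theta(z/\tau-\nu)$, $\nu\in\Z^{2n}$, with $\theta$ supported in $(-1,1)^{2n}$. If $\theta_\nu g$ contributes to $\Delta_jg$ on $O_2$, then $G\cap\supp\theta_\nu\subset O_3$, and so $\theta_\nu g\in H^m(G)$. Apply the estimate on $\C^n$ to its Stein extension. The extension operator is bounded uniformly in $t$ for our norms without the weight, as it is bounded on each $H^k$ and $\tau\le1$. It does not affect $\Delta_j(\theta_\nu g)$ on $O_2$, because $O_2+\Sigma\subset G$. On $O_2$, the functions $\Delta_j(\theta_\nu g)$ are supported in the $2\tau$-neighbourhoods of the sets $\supp\theta_\nu$. These have bounded overlap, and on each of them $e^{-t\phi}$ is constant up to a bounded factor since $t\tau\le1$. Summation over $\nu$ gives the first estimate. For the second one, extend $u_j$ by zero and treat $\sum_j\Psi_j(\theta_\nu u_j)$ in the same way.

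The open set $O_2$ is pseudoconvex. By H\"ormander's theorem \cite[Lemma 4.4.1]{Hormander1990}, the operator $N_t$ which assigns to a closed $(0,1)$-form its minimal solution in $L^2(O_2,e^{-t\phi})$ has norm at most $Ct^{-1/2}$. Given a closed form $f$ on $O_3$, set $u=\sum_j\Psi_jN_t\Delta_jf$. By \eqref{eq:telescope} and \eqref{eq:LP},
\begin{equation}\label{eq:local}
	\dibar u=f\ \ \text{on}\ O_1,\qquad \|u\|_{m,t,O_1}\le C_mt^{-1/2}\|f\|_{m,t,O_3}.
\end{equation}

\smallskip\noindent\emph{3. Iteration.}
Cover $\{\rho\le1\}$ by finitely many of the balls $\B_1$ and fix a subordinate smooth partition of unity $\chi_a$. For a closed form $f$ on $V_{1/t}$, let $u_a$ be the local solutions \eqref{eq:local}. On $V_{1/(t+1)}$ put
\[
	H_tf=\sum_a\chi_au_a,\qquad R_tf=f-\dibar H_tf=-\sum_au_a\,\dibar\chi_a .
\]
The form $R_tf$ is closed. Fix $m$ and write $|f|_t=\|f\|_{m,t,V_{1/t}}$. On a given subset of $V_1$, the norms with parameters $t$ and $t+1$ are comparable uniformly in $t$. Therefore
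\[
	|H_tf|_{t+1}+|R_tf|_{t+1}\le Ct^{-1/2}|f|_t .
\]
Set $f_0=f$, $f_{l+1}=R_{t+l}f_l$, and $v_l=H_{t+l}f_l$. By induction,
\[
	|v_l|_{t+l+1}+|f_{l+1}|_{t+l+1}\le C^{l+1}(l!)^{-1/2}|f|_t .
\]
Returning from the parameter $t+l+1$ to $t$ on $V_0$ costs at most another factor $C^{l+1}$. Hence $f_l\to0$ on $V_0$, and $T_tf=\sum_lv_l$ converges in $\|\cdot\|_{m,t,V_0}$ with the stated bound. The construction does not depend on $m$, and $\dibar T_tf=f$. The last assertion follows from Sobolev's embedding theorem.
\end{proof}

\section{Theorem A and neighbourhoods of graphs}\label{sec:graphs}

\begin{lemma}\label{lem:peak}
Let $L,\phi,E$ be as in Sect.\ \ref{sec:dibar}, and let $a\in L$ and $e\in E_a$. There are sections $s_t$ of $E$ of class $\Ascr^\infty$ near $L$ such that, as $t\to\infty$, $e^{-t\phi/2}s_t$ tends to $e$ at $a$ and to $0$ uniformly on compact subsets of $L\setminus\{a\}$.
\end{lemma}

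\begin{proof}
In a chart at $a$, Taylor's formula gives a holomorphic polynomial $q$ with $q(a)=\phi(a)/2$ and $\phi-2\Re q\ge c|z-a|^2$ near $a$. Let $\chi$ be a cutoff function with small support which equals $1$ near $a$. In a local trivialisation of $E$ put $s_t^0=\chi e^{tq}e$. Then $\|\dibar s^0_t\|_{n+1,t,V_1}=O(e^{-c't})$ for some $c'>0$. By Proposition \ref{prop:dibar} and Sobolev's theorem, $u_t=T_t\dibar s_t^0$ satisfies
\[
	\max_L e^{-t\phi/2}|u_t|\le Ct^{3(n+1)}\|u_t\|_{n+1,t,V_0}\longrightarrow0.
\]
Take $s_t=s_t^0-u_t$.
\end{proof}

\begin{corollary}\label{cor:AB}
Near an admissible set $L$, the following hold in the class $\Ascr^\infty$.
\begin{enumerate}[\rm (a)]
\item Every vector bundle is spanned by finitely many sections.
\item Every surjective morphism $\Lambda:E\to E'$ of vector bundles has a right inverse.
\item Functions separate the points of $L$.
\end{enumerate}
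\end{corollary}

\begin{proof}
Part (a) follows from Lemma \ref{lem:peak} and compactness. For (b), take a smooth right inverse $\sigma$. Then $\dibar\sigma$ is a closed form with values in $\mathrm{Hom}(E',\ker\Lambda)$, and $\sigma-T_{t_0}\dibar\sigma$ has the required property. For (c), let $a\ne a'$ and $\phi(a')\le\phi(a)$. Lemma \ref{lem:peak} gives functions with $s_t(a')/s_t(a)\to0$.
\end{proof}

We shall twice use a standard way of patching plurisubharmonic functions (cf.\ Demailly \cite{Demailly1987}). Let $U_i'\Subset U_i\Subset M$ be finitely many open sets, let $\phi$ be strongly plurisubharmonic near $\bigcup\overline U_i$, and let $C_0>0$. Choose smooth functions $\gamma_i\le0$ which vanish on $U_i'$ and equal $-2C_0-1$ near $M\setminus U_i$. Choose $\lambda>0$ such that all $\gamma_i+\lambda\phi$ are plurisubharmonic. Suppose that $u$ is a function on an open set $O\subset\bigcup U_i'$, and that $u_i$ are continuous plurisubharmonic functions on $O\cap U_i$ with $|u_i-u|\le C_0$. Then
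\begin{equation}\label{eq:patch}
	\psi(x)=\max_{i:\,x\in U_i}\big(u_i(x)+\gamma_i(x)\big)+\lambda\phi(x)
\end{equation}
is continuous and plurisubharmonic on $O$, since the $i$-th term does not attain the maximum near $bU_i$. Moreover, $|\psi-u|\le C_1$ with $C_1$ independent of $O$, $u$, and $u_i$. The same applies in the total space of a submersion over $M$, after pulling back $U_i$, $\gamma_i$, and $\phi$.

A compact set $K\subset L$ is \emph{$\Ascr^\infty(L)$-convex} if for every $a\in L\setminus K$ there is a function $g$ of class $\Ascr^\infty$ near $L$ with $|g|<1$ on $K$ and $|g(a)|>1$.

\begin{lemma}\label{lem:convex}
Every compact $\Oscr(\Omega)$-convex set $K\subset\Omega$ is $\Ascr^\infty(\overline\Omega)$-convex.
\end{lemma}

\begin{proof}
Let $a\in\overline\Omega\setminus K$. By Lemma \ref{lem:peak}, it suffices to find a smooth strongly plurisubharmonic function on $\overline\Omega$ whose value at $a$ exceeds its maximum on $K$. By Richberg's theorem \cite{Richberg1968}, a continuous plurisubharmonic function with this property on a neighbourhood of $\overline\Omega$ in $X$ is enough.

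Cover $\overline\Omega$ by balls $U_i'\Subset U_i\Subset\B_i$ in charts, and pick a vector $v_i$ in the cone of the $i$-th chart. Let $d_i$ be the Euclidean distance to the complement of $\Omega\cap\B_i$, and let $d$ be a Riemannian distance to $X\setminus\Omega$. For small $\epsilon>0$ the function $u_i(z)=-\log d_i(z+\epsilon v_i)$ is plurisubharmonic near $\overline\Omega\cap\overline U_i$. On this set we have
\[
	\max\{c\epsilon,\,d_i(z)-\epsilon|v_i|\}\le d_i(z+\epsilon v_i)\le d_i(z)+\epsilon|v_i|,
\]
so $u_i$ differs from $u=-\log(\epsilon+d)$ by a quantity bounded independently of $\epsilon$. Hence \eqref{eq:patch} gives a continuous plurisubharmonic function $\psi$ near $\overline\Omega$ with $|\psi-u|\le C_1$. Take $\epsilon$ small and make an affine change of $\psi$, so that $\psi<0$ on $K$ and $\psi>2$ on $b\Omega$.

If $\psi(a)>0$, we are done. Otherwise $a\in\Omega$, and there is a continuous plurisubharmonic function $\varrho$ on $\Omega$ which is negative on $K$ and positive at $a$. Choose $\lambda'$ larger than the maximum of $\varrho$ on the compact set $\Omega\cap\{\psi\le2\}$. The function which equals $\max\{\varrho,\lambda'\psi\}$ on this set and $\lambda'\psi$ elsewhere has the required properties.
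\end{proof}

Let $h:Z\to M$ be a submersion. A continuous section $f$ over a compact set $L$ is \emph{locally approximable} if every point of $L$ has a compact neighbourhood $N$ such that $f|_{L\cap N}$ is a uniform limit of sections of class $\Ascr^\infty$ defined near $L\cap N$. The next result adapts Poletsky's theorem \cite{Poletsky2013} on graphs over Stein compacts.

\begin{proposition}\label{prop:graph}
If $L$ is admissible and $f:L\to Z$ is a locally approximable section, then every neighbourhood of $f(L)$ in $Z$ contains an admissible set which contains $f(L)$.
\end{proposition}

\begin{proof}
Let $\phi$ and $\rho$ be as in the definition of an admissible set. By (E), $f$ extends continuously to a compact neighbourhood $L_1$ of $L$. After shrinking $L_1$, we can cover it by finitely many small open sets $U_i'\Subset U_i$ such that $f$ is approximable on $L\cap\overline U_i$ and there are fibre coordinates $y_i$ near $f(L_1\cap\overline U_i)$. Choose smooth functions $\chi_i\ge0$ supported in $U_i$ with $\sum\chi_i^2=1$ on $L_1$. Let $d(z)$ be the distance from $z$ to $f(h(z))$ within the fibre, for some metric on $VT$. If $d_0>0$ is small, then $\{d\le d_0\}\subset h^{-1}(L_1)$ is compact, and over $\overline U_i$ the function $d$ is comparable on this set to $|y_i-y_i\circ f\circ h|$.

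Given a small $\eta>0$, choose $\epsilon\in(0,1)$ with $\{\rho\le2\epsilon\}\subset L_1$ and maps $g_i$ of class $\Ascr^\infty$ near $\{\rho\le2\epsilon\}\cap\overline U_i$ such that $|g_i-y_i\circ f|<\eta$ on this set. Put
\[
	O=\{d<d_0,\ \rho\circ h<2\epsilon\},\qquad w_i=y_i-g_i\circ h .
\]
The functions $u_i=\log\max\{|w_i|,\eta\}$ are plurisubharmonic and locally Lipschitz. They differ from $u=\log\max\{d,\eta\}$ by quantities bounded independently of $\eta$. Thus \eqref{eq:patch} gives a locally Lipschitz plurisubharmonic function $\psi$ on $O$ with $|\psi-u|\le C_1$, where $C_1$ does not depend on $\eta$. Set
\[
	\rho'=\max\{\rho\circ h,\ \psi-\log\eta-C_1\}.
\]
Then $\rho'\le0$ on $f(L)$, and for $0\le c\le\epsilon$ we have
\[
	\{\rho'\le c\}\subset\{\rho\circ h\le c,\ d\le e^{2C_1+1}\eta\}.
\]
For small $\eta$ these sets are compact in $O$, and $\{\rho'\le0\}$ lies in the given neighbourhood of $f(L)$.

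Finally, by the Cauchy--Schwarz inequality, the Levi form of $\phi\circ h+\sum(\chi_i\circ h)^2|w_i|^2$ on a vector $\xi$ is at least
\[
	\big(c-C\max_i|w_i|^2\big)|dh(\xi)|^2+\tfrac12\sum_i(\chi_i\circ h)^2|dw_i(\xi)|^2,
\]
with $c,C>0$ depending only on $\phi$ and the $\chi_i$. Since $|w_i|=O(d_0+\eta)$ and $(dh,dw_i)$ is injective, this is positive definite on $O$ if $d_0$ and $\eta$ are small.
\end{proof}

Applying Corollary \ref{cor:AB} on the admissible set just constructed gives the following.

\begin{corollary}\label{cor:fields}
For $f$ as in Proposition \ref{prop:graph}, there are vertical vector fields $\xi_1,\ldots,\xi_k$ of class $\Ascr^\infty$ near $f(L)$ which span $VT$, and the morphism $\C^k\to VT$ which they define has a right inverse of class $\Ascr^\infty$ near $f(L)$.
\end{corollary}

\section{A gluing lemma for sprays of class $\Ascr^\infty$}\label{sec:gluing}

Let $D=\{\rho\le0\}$ be an admissible set in $M$, and let $g$ be a function of class $\Ascr^\infty$ near $D$. The sets
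\[
	A=D\cap\{\Re g\le0\},\qquad B=D\cap\{\Re g\ge0\},\qquad C=A\cap B
\]
are admissible. Bases of neighbourhoods of $D,A,B,C$ are given, for small $\epsilon>0$, by
\begin{gather*}
	D_\epsilon=\{\rho<\epsilon\},\qquad A_\epsilon=D_\epsilon\cap\{\Re g<\epsilon\},\\
	B_\epsilon=D_\epsilon\cap\{\Re g>-\epsilon\},\qquad C_\epsilon=A_\epsilon\cap B_\epsilon.
\end{gather*}
No regularity of these sets is assumed. All balls $W$, $W_j$, $W'$ below are centred at the origin.

\begin{lemma}\label{lem:splitting}
Let $\epsilon>0$ be small and let $W\subset\C^k$ be a ball. To every $c$ in a neighbourhood of $0$ in $\Ascr^\infty(C_{2\epsilon}\times W,\C^k)$ one can assign maps $\alpha:A_\epsilon\to W$ and $\beta:B_\epsilon\to W$ of class $\Ascr^\infty$, depending continuously on $c$ and vanishing for $c=0$, such that
\begin{equation}\label{eq:split}
	\alpha(x)=\beta(x)+c(x,\beta(x)),\qquad x\in C_\epsilon .
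\end{equation}
\end{lemma}

\begin{proof}
Fix a ball $W_0\Subset W$ and a number $l>\epsilon+\sup_{D_{2\epsilon}}|g|$. Consider the rectangles
\[
	R_-=\{u\in\C:-l<\Re u<\epsilon,\ |\Im u|<l\},\qquad R_+=-R_-,\qquad R=R_-\cap R_+ .
\]
Then $g$ maps $A_\epsilon$, $B_\epsilon$, $C_\epsilon$ into $R_-$, $R_+$, $R$, respectively.

\smallskip\noindent\emph{1. Adding a variable.}
Choose a smooth function $\chi_0$ on $\C$ which equals $1$ near $0$ and is supported in $\{|u|<\epsilon/4\}$. Put $\chi(x,u)=\chi_0(u-g(x))$. On
\[
	O=D_{2\epsilon}\times\{|\Re u|<3\epsilon/2\}\times W
\]
the support of $\chi$ lies over $C_{2\epsilon}$. Hence $\chi c$ and the closed form $\omega=(u-g)^{-1}c\,\dibar\chi$ extend by zero smoothly to $O$. Let $T$ be a solution operator from Proposition \ref{prop:dibar} for the admissible set $\{\rho\le\epsilon\}\times\overline R\times\overline W_0$ and its neighbourhood $O$. The map
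\[
	\tilde c=\chi c-(u-g)\,T\omega
\]
is of class $\Ascr^\infty$ on a fixed neighbourhood of this set. It depends linearly and continuously on $c$, and
\begin{equation}\label{eq:diagonal}
	\tilde c(x,g(x),w)=c(x,w),\qquad x\in C_\epsilon,\ w\in W_0 .
\end{equation}
We regard $x\mapsto\tilde c_x=\tilde c(x,\cdot,\cdot)$ as a map of class $\Ascr^\infty$ from $D_\epsilon$ to the Banach space $H^\infty(R\times W_0)$ of bounded holomorphic maps to $\C^k$. It is uniformly small when $c$ is close to $0$.

\smallskip\noindent\emph{2. Splitting in one variable.}
Let $\vartheta$ be a smooth function of $\Re u$ which equals $0$ for $\Re u\le-\epsilon/2$ and $1$ for $\Re u\ge\epsilon/2$. Let $\mathcal G$ be the Cauchy--Green operator of $R_-\cup R_+$. The formulas
\[
	\mathcal Ae=\vartheta e-\mathcal G(e\,\partial\vartheta/\partial\bar u),\qquad
	\mathcal Be=(\vartheta-1)e-\mathcal G(e\,\partial\vartheta/\partial\bar u)
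\]
define bounded linear operators from $H^\infty(R)$ to $H^\infty(R_-)$ and $H^\infty(R_+)$, respectively, with $\mathcal A-\mathcal B=\Id$. The map $(\gamma,e)\mapsto e-\gamma(\cdot,\mathcal Be(\cdot))\in H^\infty(R)$ is holomorphic near the origin of $H^\infty(R\times W_0)\times H^\infty(R)$, as one sees by expanding $\gamma$ in powers of $w$. Its partial derivative in $e$ at the origin is the identity. The implicit function theorem gives a holomorphic map $\gamma\mapsto e(\gamma)$ near $0$, with $e(0)=0$, which solves
\[
	e(u)=\gamma(u,\mathcal Be(u)),\qquad u\in R.
\]
Put
\[
	\alpha(x)=\big(\mathcal Ae(\tilde c_x)\big)(g(x)),\qquad \beta(x)=\big(\mathcal Be(\tilde c_x)\big)(g(x)).
\]
These are compositions of $x\mapsto(\tilde c_x,g(x))$ with fixed holomorphic maps on open sets of Banach spaces. By the chain rule, they are of class $\Ascr^\infty$ and depend continuously on $c$. For $x\in C_\epsilon$ we have $\alpha(x)-\beta(x)=\tilde c(x,g(x),\beta(x))$. In view of \eqref{eq:diagonal}, this is \eqref{eq:split}.
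\end{proof}

\begin{lemma}[Extension across a small cap]\label{lem:step}
Let $h:Z\to M$ be an Oka fibration, and assume that $B$ is contained in a good chart $U$. Let $(P,Q)$ be a pair of finite polyhedra, and let $f_p$ $(p\in P)$ be a continuous family of continuous sections on an open set $V\supset D$. Assume that the family is of class $\Ascr^\infty$ near $A$, and that it is of class $\Ascr^\infty$ on $V$ for $p$ in an open neighbourhood $Q'$ of $Q$.

Then there is a homotopy of this family on $V$ which is fixed for $p$ near $Q$, is of class $\Ascr^\infty$ near $A$, is arbitrarily small on $A$, and ends in a family of class $\Ascr^\infty$ near $D$.
\end{lemma}

\begin{proof}
After subdividing $P$, choose a subpolyhedron $Q_1\subset Q'$ which is a neighbourhood of $Q$.

\smallskip\noindent\emph{1. A dominating spray.}
For $p_0\in Q'$, apply Corollary \ref{cor:fields} to $f_{p_0}$ over $D$. The resulting fields are defined near $f_p(D)$ for $p$ in a neighbourhood of $p_0$. For $p_0\notin Q'$, do the same over $A$, using a neighbourhood of $p_0$ disjoint from $Q_1$. Choose a finite subcover of $P$, with fields $\xi_{i,l}$ and right inverses $\sigma_i$. Choose continuous functions $\eta_i$ on $P$, supported in the members of this cover, such that $\sum\eta_i^2=1$.

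For $w=(w_{i,l})\in\C^k$, let $F_p(x,w)$ be obtained from $f_p(x)$ by following the flows of the fields $\xi_{i,l}$, in a fixed order, for the times $\eta_i(p)w_{i,l}$. Terms with $\eta_i(p)=0$ are omitted. For small $\epsilon$ and a small ball $W$, this family is of class $\Ascr^\infty$ on $A_{4\epsilon}\times W$ for $p\in P$, and on $D_{4\epsilon}\times W$ for $p\in Q_1$. We have $F_p(x,0)=f_p(x)$, and the derivative $\partial_wF_p(x,0)$ has the right inverse
\[
	\sigma_{p,x}=\big(\eta_i(p)\,\sigma_i(f_p(x))\big)_i:VT_{f_p(x)}\longrightarrow\C^k .
\]

\smallskip\noindent\emph{2. Thickening in the horizontal directions.}
Over $U$ we identify sections of $Z$ with liftings of $\Phi:U\to Y'\subset\C^{d'}$ to $Y$. Apply Proposition \ref{prop:graph} and Corollary \ref{cor:AB} (b) in $U\times Y$. They show that $d\pi:TY\to\C^{d'}$ has a right inverse of class $\Ascr^\infty$ near the graph of $f_{p_0}$ over $C$, and near its graph over $B$ if $p_0\in Q'$. Convex combinations of right inverses are right inverses. Hence a partition of unity on $P$, chosen as in step 1, gives a family $\varsigma_p(x,y)$ of them.

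For small $\zeta\in\C^{d'}$, let $\wh F_p(x,w,\zeta)$ be the image of $F_p(x,w)$ under the time-one flow of the field $\varsigma_p(x,\cdot)\zeta$. Then
\begin{equation}\label{eq:thick}
	\pi\circ\wh F_p(x,w,\zeta)=\Phi(x)+\zeta,\qquad \wh F_p(x,w,0)=F_p(x,w).
\end{equation}
Decrease $\epsilon$ and $W$, with $\overline B_{4\epsilon}\subset U$, and choose a small ball $W'\subset\C^{d'}$. The family $\wh F_p$ is then of class $\Ascr^\infty$ on $C_{4\epsilon}\times W\times W'$ for $p\in P$, and on $B_{4\epsilon}\times W\times W'$ for $p\in Q_1$.

Keep $\wh F$ unchanged for $(p,x)\in(P\times\overline C_{3\epsilon})\cup(Q_1\times\overline B_{3\epsilon})$, and prescribe $\wh F_p(x,0,0)=f_p(x)$ for all $p\in P$ and $x\in\overline B_{3\epsilon}$. By (E), after shrinking $W$ and $W'$, this extends to a continuous lifting of $\Phi(x)+\zeta$ on $P\times\overline B_{3\epsilon}\times W\times W'$.

Finally, choose a ball $W_1\Subset W$ so small that the maps
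\begin{equation}\label{eq:IFT}
	VT_{f_p(x)}\ni\xi\longmapsto F_p(x,w+\sigma_{p,x}\xi)\in h^{-1}(x)
\end{equation}
have invertible differential at $\xi=0$ for all $p\in P$, $x\in\overline C_{2\epsilon}$, and $w\in\overline W_1$. This is possible since the differential is the identity when $w=0$.

\smallskip\noindent\emph{3. Approximation over $B$.}
The open set $S=(B_{3\epsilon}\cap\mathring M)\times W\times W'$ in a Euclidean space is pseudoconvex. Its subset $S'=(C_{3\epsilon}\cap\mathring M)\times W\times W'$ is a sublevel set of a continuous plurisubharmonic function on $S$. Hence the $\Oscr(S)$-hull of a compact subset of $S'$ is a compact subset of $S'$ \cite[Theorem 4.3.4]{Hormander1990}. Pick a vector $v$ in the cone of the chart $U$ and set
\[
	\theta_\tau(x,w)=\big(x+\tau v,\ w,\ \Phi(x)-\Phi(x+\tau v)\big).
\]
Composition with $\theta_\tau$ turns liftings of $\Phi(x)+\zeta$ into liftings of $\Phi$. For small $\tau>0$, the map $\theta_\tau$ sends $\overline B_{2\epsilon}\times\overline W_1$ into $S$ and $\overline C_{2\epsilon}\times\overline W_1$ into $S'$. Let $K_\tau\subset S'$ be a compact $\Oscr(S)$-convex neighbourhood of the latter image.

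Apply the Oka property of $\pi$ to the family $\wh F_p|_S$, the set $K_\tau$, and the pair $(P,Q_1)$. This gives a homotopy $\wh F^s_p$, $s\in[0,1]$. For $p\in Q_1$ we have $\wh F_p^s=\wh F_p$, and this map is defined at boundary points as well. Choose a continuous function $\kappa:P\to[0,1]$ which vanishes near $Q$ and equals $1$ outside the interior of $Q_1$. On $B_{2\epsilon}\times W_1$ define
\[
	F'_{p,s}=\begin{cases}\wh F_p\circ\theta_{s\kappa(p)\tau},&0\le s\le1,\\
	\wh F_p^{\,s-1}\circ\theta_{\kappa(p)\tau},&1\le s\le2.\end{cases}
\]
This is a continuous family of liftings of $\Phi$ with the following properties.
\begin{enumerate}[\rm (a)]
\item If $s=0$ or $\kappa(p)=0$, then $F'_{p,s}(x,0)=f_p(x)$ on $B_{2\epsilon}$, and $F'_{p,s}=F_p$ on $C_{2\epsilon}\times W_1$.
\item The family $F'_{p,2}$ is of class $\Ascr^\infty$ on $B_{2\epsilon}\times W_1$.
\item The family $F'_{p,s}$ is of class $\Ascr^\infty$ on $C_{2\epsilon}\times W_1$. It is as close as desired to $F_p$ in the $\Cscr^\infty$ topology on this set, uniformly in $(p,s)$.
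\end{enumerate}
To achieve (c), first choose $\tau$ small, then choose the approximation on $K_\tau$ close enough and use Cauchy estimates.

\smallskip\noindent\emph{4. Gluing.}
By (c) and the implicit function theorem for \eqref{eq:IFT}, there is a unique small solution $\xi$ of the equation $F_p(x,w+\sigma_{p,x}\xi)=F'_{p,s}(x,w)$. Thus $c_{p,s}=\sigma_{p,x}\xi$ is a family of class $\Ascr^\infty$ on $C_{2\epsilon}\times W_1$, as close to $0$ as desired, such that
\[
	F'_{p,s}(x,w)=F_p\big(x,w+c_{p,s}(x,w)\big).
\]
It vanishes in the cases listed in (a). Let $\alpha_{p,s}$ and $\beta_{p,s}$ be given by Lemma \ref{lem:splitting}. By \eqref{eq:split}, the formulas
\[
	f_{p,s}(x)=\begin{cases}F_p(x,\alpha_{p,s}(x)),&x\in A_\epsilon,\\ F'_{p,s}(x,\beta_{p,s}(x)),&x\in B_\epsilon\end{cases}
\]
agree on $C_\epsilon$, so they define a homotopy of sections on $D_\epsilon$. It starts at $f_p$ and is fixed where $\kappa(p)=0$. It is of class $\Ascr^\infty$ on $A_\epsilon$ and close to $f_p$ on $A$. By (b), the family $f_{p,2}$ is of class $\Ascr^\infty$ on $D_\epsilon$.

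Choose a continuous function $\chi:V\to[0,1]$ with compact support in $D_\epsilon$ which equals $1$ on $D_{\epsilon/2}$. The homotopy $f_{p,\chi(x)s}(x)$, extended by $f_p(x)$ outside $D_\epsilon$, satisfies the lemma.
\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:lift}}\label{sec:proof}

We first prove the Oka principle in the class $\Ascr^\infty$ near an arbitrary admissible set.

\begin{theorem}[Relative parametric Oka principle]\label{th:germ}
Let $h:Z\to M$ be an Oka fibration, $L\subset M$ an admissible set, $K\subset L$ a compact $\Ascr^\infty(L)$-convex set, possibly empty, and $(P,Q)$ a pair of finite polyhedra. Let $f_p$ $(p\in P)$ be a continuous family of continuous sections on an open set $V\supset L$. Assume that this family is of class $\Ascr^\infty$ near $K$ and that its restriction to $Q$ is of class $\Ascr^\infty$ on $V$.

Then there is a homotopy $f_{p,s}$ $(s\in[0,1])$ of sections on $V$, fixed on $Q$, such that $f_{p,0}=f_p$, the family $f_{p,s}$ is of class $\Ascr^\infty$ near $K$ and arbitrarily close to $f_p$ on $K$, and the family $f_{p,1}$ is of class $\Ascr^\infty$ near $L$.
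\end{theorem}

\begin{proof}
There is an arbitrarily small homotopy of the identity of $P$, fixed on $Q$, to a map sending a neighbourhood of $Q$ into $Q$. Reparametrising by it, we may assume that the family is of class $\Ascr^\infty$ on $V$ for $p$ near $Q$. Let $U_K$ be an open neighbourhood of $K$ on which the whole family is of class $\Ascr^\infty$.

We choose a map $\iota$ to $\C^N$, of class $\Ascr^\infty$ near $L$, and a number $\delta>0$ such that
\begin{enumerate}[\rm (a)]
\item $|\iota|<1$ on $K$ and $|\iota|>2$ on $L\setminus U_K$, and
\item the preimage in $L$ of every set of diameter less than $\delta$ lies in a good chart.
\end{enumerate}
For (a), take high powers of finitely many functions separating the points of $L\setminus U_K$ from $K$. For (b), fix a metric on $L$ and a Lebesgue number $\delta_0$ of a cover of $L$ by good charts. By Corollary \ref{cor:AB} (c), finitely many functions separate all pairs of points at distance at least $\delta_0$. Append small multiples of these functions to $\iota$. Compactness then gives $\delta$.

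Let $\B(r)\subset\C^N$ be the closed ball of radius $r$ centred at $0$. We claim that there are compact convex sets
\[
	\B(1)\subset K_0\subset K_1\subset\cdots\subset K_m,\qquad K_0\subset\B(2),\quad \iota(L)\subset K_m,
\]
and complex affine functions $\ell_i$ such that $K_i=K_{i+1}\cap\{\Re\ell_i\le0\}$ and each cap $K_{i+1}\cap\{\Re\ell_i\ge0\}$ has diameter less than $\delta$.

Start with a large ball $K_m=\B(r_0)$. Choose $\eta\in(0,1/2)$ such that for $1\le r\le r_0$ the caps $\B(r+2\eta)\cap\{\Re\langle\zeta,e\rangle\ge r\}$, $|e|=1$, have diameter less than $\delta$. Cutting off such caps for finitely many suitable vectors $e$ turns a convex subset of $\B(r+2\eta)$ into one contained in $\B(r+\eta)$, and it removes no point of $\B(1)$. Repeat this until the set lies in $\B(2)$. This proves the claim.

The sets $L_i=L\cap\iota^{-1}(K_i)$ are admissible, because $\mathrm{dist}(\iota,K_i)$ is plurisubharmonic and locally Lipschitz. We have $K\subset L_0\subset U_K$ and $L_m=L$. Apply Lemma \ref{lem:step} for $i=0,\ldots,m-1$ with $D=L_{i+1}$ and $g=\ell_i\circ\iota$. Then $A=L_i$, and $B$ lies in a good chart by (b). The conclusion of each step provides the hypotheses of the next one. The concatenation of these $m$ homotopies has the stated properties.
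\end{proof}

Take $M=L=V=\overline\Omega$ and use Lemma \ref{lem:convex}. This proves Theorem \ref{th:main} (i) and, with $Z=\Phi^*Y$, the last statement of Theorem \ref{th:lift}. The remaining assertions are special cases of the following result. For Theorem \ref{th:main} (ii), take $Z'=\overline\Omega$. For Theorem \ref{th:lift}, take $Z=\overline\Omega\times Y$ and $Z'=\overline\Omega\times Y'$.

\begin{theorem}\label{th:rough}
Let $Z'\to\overline\Omega$ be a submersion, $\Pi:Z\to Z'$ an Oka fibration, $\Bscr$ a regularity class, and $\Phi\in\Gamma^\Bscr_\Oscr(\overline\Omega,Z')$. Let $\Lscr$ be the space of continuous maps $f:\overline\Omega\to Z$ with $\Pi\circ f=\Phi$, and let $\Lscr^\Bscr$ be the space of those of class $\Bscr_\Oscr$. Then $\Lscr^\Bscr\hookrightarrow\Lscr$ is a weak homotopy equivalence.
\end{theorem}

\begin{proof}
Let $P$ be the closed unit ball of $\R^k$ and $Q$ its boundary. Let $p\mapsto f_p$ be a continuous map $P\to\Lscr$ which restricts to a continuous map $Q\to\Lscr^\Bscr$. We must deform it, keeping it fixed on $Q$, to a continuous map $P\to\Lscr^\Bscr$.

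\smallskip\noindent\emph{The case $k=0$.}
The section $\Phi$ is locally approximable. Indeed, in a chart with cone $\Sigma$ and in fibre coordinates $y$, it is the uniform limit of $y(\Phi(x+\tau v))$ as $\tau\downarrow0$, where $v\in\Sigma$. The map $f_0\in\Lscr$ defines a section of $\Pi$ over the compact set $\Phi(\overline\Omega)\subset Z'$. By (E), this section extends to a neighbourhood. By Proposition \ref{prop:graph}, the neighbourhood contains an admissible set containing $\Phi(\overline\Omega)$. Theorem \ref{th:germ} deforms the section to a section $\gamma$ of $\Pi$ which is of class $\Ascr^\infty$ near $\Phi(\overline\Omega)$. Composing with $\Phi$, we obtain a path in $\Lscr$ from $f_0$ to $\gamma\circ\Phi\in\Lscr^\Bscr$.

\smallskip\noindent\emph{The case $k\ge1$.}
By a homotopy supported near the centre of $P$, we may assume that $f_0=\gamma\circ\Phi$ with $\gamma$ as above. The set $L=Q\times\overline\Omega$ is admissible in $\C^k\times\overline\Omega$. Over $L$ consider the section
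\[
	\wt f(p,x)=(p,f_p(x))
\]
of the submersion $\C^k\times Z\to\C^k\times\overline\Omega$. It is locally approximable. Indeed, in local fibre coordinates it is a uniform limit of finite sums $\sum_l\pi_l(p)\,y(f_{p_l}(x+\tau v))$, where the $\pi_l$ are polynomials approximating a fine partition of unity on a piece of $Q$.

We now take the bordered manifold $M=\C^k\times Z$ as the base, and we pull back the Oka fibration $\Pi$ by the map $(p,z)\mapsto\Pi(z)$. Sections of this pullback are maps $\Theta$ to $Z$ satisfying $\Pi(\Theta(p,z))=\Pi(z)$. Near $\wt f(L)$ there are two sections of class $\Ascr^\infty$, namely
\[
	\Theta_0(p,z)=\gamma(\Pi(z)),\qquad \Theta_1(p,z)=z .
\]
On $\wt f(L)$ they are joined by the continuous path
\[
	\Theta_r(p,f_p(x))=f_{rp}(x),\qquad 0\le r\le1.
\]
By (E), this path extends with the same ends to a neighbourhood of $\wt f(L)$. By Proposition \ref{prop:graph}, the neighbourhood contains an admissible set containing $\wt f(L)$. Theorem \ref{th:germ}, applied to the pair $([0,1],\{0,1\})$, gives a deformation $\Theta_{r,s}$ of this path with fixed ends, such that the family $\Theta_{r,1}$ is of class $\Ascr^\infty$ near $\wt f(L)$. Put
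\[
	f_{rp,s}(x)=\Theta_{r,s}(p,f_p(x)),\qquad p\in Q,\ \ r,s\in[0,1].
\]
For $r=0$ this equals $\gamma\circ\Phi$, and for $r=1$ it equals $f_p$. Hence it defines a homotopy of the given map $P\to\Lscr$ which is fixed on $Q$. For $s=1$ we obtain a continuous map $P\to\Lscr^\Bscr$, by the continuity of superposition (see Subsect.\ \ref{ss:classes}).
\end{proof}

\section{Approximation, mapping spaces, and principal bundles}\label{sec:appl}

\begin{proof}[Proof of Corollary \ref{cor:Runge}]
Let $f:\Omega\to Y$ be holomorphic and let $K\subset\Omega$ be compact and $\Oscr(\Omega)$-convex. The boundary of $\overline\Omega$ has a collar, so there is a continuous map $\overline\Omega\to\Omega$ which is the identity near $K$. Apply Theorem \ref{th:main} (i) to its composition with $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Banach}]
Let $Z\to\overline\Omega$ be any submersion and $f\in\Gamma^\Bscr_\Oscr(\overline\Omega,Z)$. As in the proof of Theorem \ref{th:rough}, $f$ is locally approximable. Corollary \ref{cor:fields} gives fields $\xi_1,\ldots,\xi_k$ and a right inverse $\sigma:VT\to\C^k$ near $f(\overline\Omega)$. For small $\xi\in VT_z$, let $\mathbf e(z,\xi)$ be the image of $z$ under the successive flows of $\xi_1,\ldots,\xi_k$ for the times given by the components of $\sigma\xi$. Then $\mathbf e(z,0)=z$ and $\partial_\xi\mathbf e(z,0)=\Id$. Thus, for $z$ near $f(\overline\Omega)$, the map $(z,\xi)\mapsto(z,\mathbf e(z,\xi))$ is an $\Ascr^\infty$ isomorphism from a neighbourhood of the zero section of $VT$ onto a neighbourhood of the diagonal in $Z\times_{\overline\Omega}Z$.

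By the continuity of superposition, $\xi\mapsto\mathbf e(f,\xi)$ is a homeomorphism from a neighbourhood of $0$ in the Banach space $\Gamma^\Bscr_\Oscr(\overline\Omega,f^*VT)$ onto a neighbourhood of $f$. The transition maps between these charts are continuous, and their value at each point $x\in\overline\Omega$ depends holomorphically on $\xi(x)$. Hence they are holomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:principal}]
Isomorphisms between two principal $G$-bundles of class $\Ascr^\infty$ are sections of a fibre bundle of class $\Ascr^\infty$ with the Oka fibre $G$. So the second statement follows from Theorem \ref{th:main}.

For the first one we use the argument of Arens and Calder\'on \cite{ArensCalderon1955}. Embed $X$ in $\C^N$. Let $V\subset\C^N$ be an open neighbourhood of $\overline\Omega$ which retracts continuously onto $\overline\Omega$, and let $\B$ be an open ball containing $\overline\Omega$. For $a\in\overline\B\setminus V$, the equation $\sum_j(x_j-a_j)\zeta_j=1$ defines a bundle of affine spaces over $\overline\Omega$. It has a continuous section, and therefore a section $g_a$ of class $\Ascr^\infty$. Take $R_a>\max|g_a|$. The pseudoconvex open set
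\[
	O_a=\Big\{(z,\zeta)\in\C^N\times\C^N:|\zeta|<R_a,\ \Big|\sum_j(z_j-a_j)\zeta_j-1\Big|<1/2\Big\}
\]
contains the graph of $g_a$, and its projection to the first factor omits a neighbourhood of $a$. Choose points $a^1,\ldots,a^l$ for which these neighbourhoods cover $\overline\B\setminus V$. The Stein open set
\[
	S=\{(z,\zeta^1,\ldots,\zeta^l):z\in\B,\ (z,\zeta^i)\in O_{a^i}\ \text{for all}\ i\}
\]
projects into $V$. Hence the map $\iota=(\Id,g_{a^1},\ldots,g_{a^l}):\overline\Omega\to S$, of class $\Ascr^\infty$, has a continuous left inverse. Pull the given topological bundle back to $S$ by this left inverse. It has a holomorphic structure by Grauert's theorem \cite{Grauert1958}. Its pullback by $\iota$ is the required bundle.
\end{proof}

\section{Failure of the Oka principle for bundles of finite regularity}\label{sec:example}

We construct a Hartogs domain on which an additive Cousin problem has no solution of the same regularity. Subharmonic weights with many small poles were used for related purposes by Sibony \cite{Sibony1980} and Berndtsson \cite{Berndtsson1993}.

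\begin{lemma}\label{lem:weight}
Let $S\subset\C$ be an open rectangle, $I\subset S$ a compact segment, $z_0\in S\setminus I$, and $\eta>0$. There is a smooth subharmonic function $\varphi$ on $\C$, harmonic outside an arbitrarily small neighbourhood of $I$, such that every $f\in\Oscr(S)$ with $|f|\le e^\varphi$ satisfies $|f(z_0)|\le\eta\,e^{\varphi(z_0)}$.
\end{lemma}

\begin{proof}
Take distinct points $\zeta_1,\ldots,\zeta_N\in I$ and conformal maps $\omega_l$ of $S$ onto the unit disc with $\omega_l(\zeta_l)=0$. Then $|\omega_l(z_0)|\le q<1$, where $q$ depends only on $S$, $I$, and $z_0$. Choose $N$ with $q^{N/2}<\eta$, and put $\varphi_0=\frac12\sum_l\log|z-\zeta_l|$.

If $|f|\le e^{\varphi_0}$, then $f$ vanishes at every $\zeta_l$. Hence $\log|f|-\varphi_0-\frac12\sum_l\log|\omega_l|$ is subharmonic on $S$, and its upper limits at the boundary are nonpositive. The maximum principle gives $|f(z_0)|\le q^{N/2}e^{\varphi_0(z_0)}$.

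The standard regularisations $\varphi_\delta$ decrease to $\varphi_0$ as $\delta\downarrow0$. If the conclusion failed for a sequence of them, Montel's theorem would give an $f$ with $|f|\le e^{\varphi_0}$ and $|f(z_0)|\ge\eta\,e^{\varphi_0(z_0)}$. This is a contradiction.
\end{proof}

Since $S$ is simply connected, the conclusion persists if a harmonic function on $S$ is added to $\varphi$.

\begin{proof}[Proof of Theorem \ref{th:example}]
For $j\ge1$ put $z_j=2^{-j}\sqrt{-1}$ and
\[
	S_j=\{-2<\Re z<1/4,\ |\Im z-2^{-j}|<2^{-j-2}\}.
\]
These rectangles lie in disjoint horizontal strips. Apply Lemma \ref{lem:weight} to $S_j$, the segment $z_j+[-3/2,-1]$, the point $z_j$, and $\eta=4^{-j}$. We obtain a function $\varphi_j$ which is harmonic outside a compact subset of $S_j\cap\{\Re z<-3/4\}$. Choose positive integers $k_1<k_2<\cdots$ growing so fast that
\[
	u(z)=\sum_jk_j^{-1}\big(\varphi_j(z)+\varphi_j(-\bar z)\big)
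\]
converges in $\Cscr^\infty(\C)$. The function $u$ is subharmonic and invariant under $z\mapsto-\bar z$. On the strip $|\Re z|<3/4$ it is the real part of a holomorphic function $H$. Moreover, $k_ju-\varphi_j$ is harmonic on $S_j$.

Let $\kappa$ be a smooth convex function on $[0,\infty)$ which vanishes on $[0,9]$ and is positive beyond it. The domain
\[
	\Omega=\{(z,w)\in\C^2:|w|^2e^{2u(z)}+\kappa(|z|^2)<1\}
\]
is bounded and pseudoconvex, and it has a smooth boundary. The sets $\overline\Omega$ and
\[
	U_-=\overline\Omega\cap\{\Re z<1/2\},\qquad U_+=\overline\Omega\cap\{\Re z>-1/2\}
\]
are contractible, since they deform onto convex subsets of $\{w=0\}$.

Over the strip we have $|we^{H(z)}|\le1$ on $\overline\Omega$. Hence, on compact subsets there, the $k$-th power of this function has $\Cscr^m$ norm $O(k^m)$ for every $m$. By interpolation, its $\Lambda^r$ norm is $O(k^r)$. It follows that
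\[
	c=\sum_j2^{-j}k_j^{-r}\big(we^{H(z)}\big)^{k_j}
\]
is of class $\lambda^r_\Oscr$ on $U_-\cap U_+$. If $r\in\Z_+$, it is of class $\Cscr^r_\Oscr$.

Suppose that $c=a-b$, where $a$ and $b$ are of class $\Lambda^r_\Oscr$ (or $\Cscr^r_\Oscr$) on $U_-$ and $U_+$, respectively. Write $a=\sum a_k(z)w^k$ and $b=\sum b_k(z)w^k$. For $z\in\bigcup_jS_j$, the functions $\theta\mapsto a(z,e^{-u(z)+\sqrt{-1}\theta})$ are uniformly bounded in $\Lambda^r$ (or $\Cscr^r$). Their Fourier coefficients are therefore $O(k^{-r})$, that is,
\[
	|a_k|\le Ck^{-r}e^{ku}\quad\text{on}\ \textstyle\bigcup_jS_j,\qquad k\ge1.
\]
The choice of $\varphi_j$ now gives
\[
	|a_{k_j}(z_j)|\le C4^{-j}k_j^{-r}e^{k_ju(z_j)}.
\]
The same estimate holds for $b_{k_j}(z_j)$, by applying the argument to the functions $\overline{b_k(-\bar z)}$. But the coefficient of $w^{k_j}$ in $c$ has modulus $2^{-j}k_j^{-r}e^{k_ju(z_j)}$ at $z_j$. Hence $2^{-j}\le2C4^{-j}$ for all $j$, which is impossible.

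Thus the bundle with fibre $\C$ and transition map $y\mapsto y+c$ on $U_-\cap U_+$ satisfies (i). Consider the line bundle with transition function $e^c$. A trivialisation would give $e^c=\alpha/\beta$ with nonvanishing functions $\alpha$ on $U_-$ and $\beta$ on $U_+$ of the class in question. These have logarithms of the same class. Since $U_-\cap U_+$ is connected, $c-\log\alpha+\log\beta$ would be constant, giving a decomposition $c=a-b$. This proves (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ArensCalderon1955}
R.~Arens and A.~P.~Calder\'on, Analytic functions of several Banach algebra elements, \emph{Ann. of Math. (2)} 62 (1955), 204--216.

\bibitem{Berndtsson1993}
B.~Berndtsson, A smoothly bounded pseudoconvex domain in $\C^2$ where $L^\infty$ estimates for $\dibar_b$ don't hold, \emph{Ark. Mat.} 31 (1993), 209--219.

\bibitem{Catlin1980}
D.~Catlin, Boundary behavior of holomorphic functions on pseudoconvex domains, \emph{J. Differential Geom.} 15 (1980), 605--625.

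\bibitem{Demailly1987}
J.-P.~Demailly, Mesures de Monge--Amp\`ere et mesures pluriharmoniques, \emph{Math. Z.} 194 (1987), 519--564.

\bibitem{DiederichFornaess1977}
K.~Diederich and J.~E.~Forn\ae ss, Pseudoconvex domains: an example with nontrivial Nebenh\"ulle, \emph{Math. Ann.} 225 (1977), 275--292.

\bibitem{DF2008}
B.~Drinovec Drnov\v sek and F.~Forstneri\v c, Approximation of holomorphic mappings on strongly pseudoconvex domains, \emph{Forum Math.} 20 (2008), 817--840.

\bibitem{Forstneric2007}
F.~Forstneri\v c, Manifolds of holomorphic mappings from strongly pseudoconvex domains, \emph{Asian J. Math.} 11 (2007), 113--126.

\bibitem{ForstnericBook}
F.~Forstneri\v c, \emph{Stein manifolds and holomorphic mappings}, 2nd ed., Springer, Cham, 2017.

\bibitem{Forstneric2026}
F.~Forstneri\v c, The Oka principle for holomorphic fibre bundles of H\"older--Zygmund classes on strongly pseudoconvex domains, arXiv:2602.12598.

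\bibitem{Grauert1958}
H.~Grauert, Analytische Faserungen \"uber holomorph-vollst\"andigen R\"aumen, \emph{Math. Ann.} 135 (1958), 263--273.

\bibitem{Gromov1989}
M.~Gromov, Oka's principle for holomorphic sections of elliptic bundles, \emph{J. Amer. Math. Soc.} 2 (1989), 851--897.

\bibitem{HakimSibony1980}
M.~Hakim and N.~Sibony, Spectre de $A(\overline\Omega)$ pour des domaines born\'es faiblement pseudoconvexes r\'eguliers, \emph{J. Funct. Anal.} 37 (1980), 127--135.

\bibitem{Heunemann1986}
D.~Heunemann, An approximation theorem and Oka's principle for holomorphic vector bundles which are continuous on the boundary of strictly pseudoconvex domains, \emph{Math. Nachr.} 127 (1986), 275--280.

\bibitem{Hormander1990}
L.~H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, Amsterdam, 1990.

\bibitem{Kohn1973}
J.~J.~Kohn, Global regularity for $\dibar$ on weakly pseudo-convex manifolds, \emph{Trans. Amer. Math. Soc.} 181 (1973), 273--292.

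\bibitem{KN1973}
J.~J.~Kohn and L.~Nirenberg, A pseudo-convex domain not admitting a holomorphic support function, \emph{Math. Ann.} 201 (1973), 265--268.

\bibitem{Leiterer1976}
J.~Leiterer, Analytische Faserb\"undel mit stetigem Rand \"uber streng-pseudokonvexen Gebieten I, II, \emph{Math. Nachr.} 71 (1976), 329--344, and 72 (1976), 201--217.

\bibitem{Poletsky2013}
E.~A.~Poletsky, Stein neighborhoods of graphs of holomorphic mappings, \emph{J. Reine Angew. Math.} 684 (2013), 187--198.

\bibitem{Richberg1968}
R.~Richberg, Stetige streng pseudokonvexe Funktionen, \emph{Math. Ann.} 175 (1968), 257--286.

\bibitem{Rychkov1999}
V.~S.~Rychkov, On restrictions and extensions of the Besov and Triebel--Lizorkin spaces with respect to Lipschitz domains, \emph{J. London Math. Soc. (2)} 60 (1999), 237--257.

\bibitem{Sebbar1989}
A.~Sebbar, Principe d'Oka--Grauert dans $A^\infty$, \emph{Math. Z.} 201 (1989), 561--581.

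\bibitem{Sibony1980}
N.~Sibony, Un exemple de domaine pseudoconvexe r\'egulier o\`u l'\'equation $\dibar u=f$ n'admet pas de solution born\'ee pour $f$ born\'ee, \emph{Invent. Math.} 62 (1980), 235--242.

\bibitem{Stein1970}
E.~M.~Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, Princeton, 1970.

\bibitem{Teleman2026}
A.~Teleman, An extension theorem for bundles with respect to strictly pseudoconvex extensions, arXiv:2608.26404.

\end{thebibliography}

\end{document}
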